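\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Carpet Julia sets of dimension one]{Sierpi\'{n}ski carpet Julia sets of Hausdorff dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transcendental entire functions whose Julia sets are Sierpi\'{n}ski carpets of Hausdorff dimension one, a phenomenon that is impossible for rational maps. The peripheral circles are real-analytic, and the Julia set can be made null for any prescribed gauge function $h(t)=o(t)$. More generally, every Jordan curve in the plane is a peripheral circle of a carpet Julia set whose buried points are null for such a gauge. This yields carpet Julia sets of every dimension in $[1,2]$, and of positive area, whose buried points have dimension one.
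\end{abstract}

\maketitle

\section{Introduction}

A \emph{Sierpi\'{n}ski carpet}, or simply a \emph{carpet}, is a subset of the Riemann sphere $\EC$ homeomorphic to the set obtained from a square by repeatedly deleting middle ninths. The boundaries of its complementary components are its \emph{peripheral circles}, and a point of the carpet on none of them is \emph{buried}. A carpet contains arcs, so its Hausdorff dimension is at least one.

Carpets entered complex dynamics with an example of Milnor and Tan Lei \cite{Mi93}. Fu and Yang \cite{FY20} showed that carpet Julia sets of rational maps can have positive area, and can have any Hausdorff dimension in $(1,2]$. They also described non-dynamical carpets of dimension one, and asked whether a carpet Julia set must have dimension greater than one. For rational maps the answer is yes. Building on work of Przytycki \cite{Pr06}, Gao and Xu \cite{GX26} recently proved that a connected rational Julia set has dimension greater than one unless it is a circle or a circular arc.

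The question is equally natural for a transcendental entire function $f$. Here we say that $J(f)$ is a carpet if $J(f)\cup\{\infty\}$ is one. Such Julia sets are studied in \cite{Mo99}, \cite{GJM11}, \cite{BFR15} and \cite{SY26}. Baker \cite{Ba75} proved that $\dim_H J(f)\geq 1$ for every transcendental entire function. Stallard showed that the inequality is strict when the singular set is bounded \cite{St96}, and that every value in $(1,2)$ occurs \cite{St00}. The value one was first attained by Bishop \cite{Bi18}, and further examples are due to Burkart and Lazebnik \cite{BL21}. The functions in these two papers have multiply connected Fatou components, so their Julia sets are disconnected.

We show that for entire functions the question of Fu and Yang has a negative answer. A \emph{gauge} is an increasing function $h:(0,\infty)\to(0,\infty)$ with $h(t)\to0$ as $t\to0$, and $\MH^h$ is the associated Hausdorff measure.

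\begin{thmx}\label{thm-one}
Let $h$ be a gauge with $h(t)/t\to0$ as $t\to0$. There is a transcendental entire function $f$ such that $J(f)$ is a Sierpi\'{n}ski carpet with real-analytic peripheral circles and $\MH^h(J(f))=0$. In particular, there are carpet Julia sets of Hausdorff dimension one.
\end{thmx}

One cannot go down to $h(t)=t$, even with ``null'' replaced by ``$\sigma$-finite'', because no carpet has $\sigma$-finite length (Lemma \ref{lem-sharp}). In this sense a carpet Julia set can be as small as the topology of a carpet permits.

Theorem \ref{thm-one} is a special case of the next result, in which one peripheral circle is prescribed.

\begin{thmx}\label{thm-main}
Let $\Delta\subset\C$ be a bounded Jordan domain and let $h$ be as in Theorem \ref{thm-one}. There is a transcendental entire function $f$ with the following properties.
\begin{itemize}
\item[(a)] $J(f)$ is a Sierpi\'{n}ski carpet, and $\Delta$ is a Fatou component of $f$.
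\item[(b)] Every Fatou component is a bounded wandering domain. Its boundary is either real-analytic or the image of $\partial\Delta$ under a map that is univalent near $\ol\Delta$.
\item[(c)] The set of buried points of $J(f)$ has $\MH^h$-measure zero.
\end{itemize}
\end{thmx}

Boc Thaler \cite{Bo21} showed that every bounded Jordan domain is a wandering domain of some entire function; see also \cite{MRW25}. What Theorem \ref{thm-main} adds is a description of all the other Fatou components, together with the topology and size of the whole Julia set. Varying $\Delta$ gives the full range of sizes.

\begin{thmx}\label{thm-all}
For every $s\in[1,2]$, some transcendental entire function has a carpet Julia set of zero area and Hausdorff dimension $s$. There are also such functions with carpet Julia sets of positive area. In all these examples the buried points form a set of Hausdorff dimension one.
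\end{thmx}

The function $f$ is a limit of polynomials. The use of approximation theory to prescribe dynamics goes back to Eremenko and Lyubich \cite{EL87}. From \cite{Bo21} and \cite{MRW25} we take the idea of moving a compact set univalently to infinity while forcing its boundary into the Julia set. We apply it to disks that almost fill each of a sequence of annuli.

The difficulty is that Runge's theorem says nothing about the gaps between these disks, and the gaps carry the whole Julia set. We control them by adding to the Runge polynomial a high power $S^N$ of a polynomial whose lemniscate closely surrounds the disks. (Lemniscates were used to shape polynomial Julia sets in \cite{LY19}.) This creates many new preimages of a given point, but the sum of $1/|f'|$ over them has a bound independent of $N$. The bound is small if the disks are sent far away. This estimate is what keeps the dimension equal to one.

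The method gives nothing new for rational maps, and it gives no control on the growth of $f$. We leave the following open.

\begin{ques}
Can a carpet of Hausdorff dimension one be the Julia set of an entire function of finite order, or of one without wandering domains?
\end{ques}

\section{Definitions and basic settings}

We write $D(w,t)$ for the open disk with center $w$ and radius $t$, and $D(t)=D(0,t)$. A \emph{closed Jordan disk} is the closure of a bounded Jordan domain. It is \emph{analytic} if its boundary is a real-analytic curve. The $k$-th iterate of $f$ is $f^{\circ k}$.

\subsection{Carpets and lemniscates}

Besides the theorems of Runge, Montel and Koebe, we need two classical results.

\begin{thm}[Whyburn \cite{Wh58}]\label{whyburn}
Let $U_1,U_2,\dots$ be Jordan domains in $\EC$ with pairwise disjoint closures, whose union is dense and whose spherical diameters tend to zero. Then $\EC\setminus\bigcup_i U_i$ is a Sierpi\'{n}ski carpet.
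\end{thm}

\begin{thm}[{Hilbert's lemniscate theorem, \cite[Theorem 5.5.8]{Ra95}}]\label{hilbert}
Let $K\subset\C$ be a non-empty compact set with connected complement, and let $U$ be a bounded open neighborhood of $K$. There is a polynomial $S$ such that $|S|<1$ on $K$ and $|S|>1$ on $\C\setminus U$.
\end{thm}

After multiplying $S$ by a constant close to one, we may assume that $S'\neq0$ on $\{|S|=1\}$. By the maximum principle each set $\{|S|\leq c\}$, $c>0$, has connected complement, so Runge's theorem applies to it.

\subsection{Adding a high power}

Let $g$ and $S$ be polynomials, where $S$ is non-constant and has no critical point on $\Gamma=\{|S|=1\}$. For $0<\tau<1$ put
\begin{equation*}
\kappa=\min_\Gamma|S'|,\qquad \Gamma_\tau=\{1-\tau\leq|S|\leq1+\tau\},\qquad F_N=g+S^N.
\end{equation*}
As $N\to\infty$ we have $F_N\to g$ locally uniformly on $\{|S|<1\}$. Also $F_N\to\infty$ uniformly on $\{|S|\geq1+\tau\}$, since $|g|$ is bounded there by a constant times a fixed power of $|S|$. The next lemma describes what happens in between.

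\begin{lema}\label{lem-power}
Let $Y$ be a compact set with $d=\dist(Y,g(\Gamma))>0$. The following hold if $\tau$ is small enough and $N$ is large enough, depending on $\tau$.
\begin{itemize}
\item[(a)] If $z\in\Gamma_\tau$ and $F_N(z)\in Y$, then $|F_N'(z)|\geq N\kappa d/2$. Moreover,
\begin{equation*}
\sum_{z\in\Gamma_\tau,\ F_N(z)=w}\frac{1}{|F_N'(z)|}\leq\frac{2\deg S}{\kappa d}\qquad\text{for all } w\in Y.
\end{equation*}
\item[(b)] If $Y$ is a closed Jordan disk, then the components of $F_N^{-1}(Y)$ that meet $\Gamma_\tau$ lie in $\Gamma_\tau$, and their diameters tend to zero uniformly as $N\to\infty$.
\item[(c)] Given an open disk $B$ that meets $\Gamma$, for all large $N$ there is $z\in B$ with $|F_N(z)|<1$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Take $\tau\leq0.1$ so small that $|S'|\geq0.9\kappa$ and $\dist(g(z),Y)\geq0.9d$ on $\Gamma_\tau$. If $z\in\Gamma_\tau$ and $F_N(z)=w\in Y$, then $S(z)^N=w-g(z)$, so
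\begin{equation*}
F_N'(z)=g'(z)+N\,\frac{S'(z)}{S(z)}\,\bigl(w-g(z)\bigr).
\end{equation*}
The last term has modulus at least $0.7N\kappa d$, and $g'$ is bounded on $\Gamma_\tau$. This gives the first inequality for large $N$. The second follows because $\deg F_N=N\deg S$ for large $N$.

(b) Choose an analytic closed Jordan disk $Y'$, disjoint from $g(\Gamma)$, with $Y\subset\Int Y'$. Take $\tau$ so small that $g(\Gamma_\tau)\cap Y'=\emptyset$. For large $N$ the set $F_N^{-1}(Y')$ avoids the curves $|S|=1\pm\tau$, so a component that meets $\Gamma_\tau$ lies in $\Gamma_\tau$. By (a), applied to $Y'$, this component is mapped univalently onto $Y'$ and the inverse has derivative $O(1/N)$. Any two points of $Y'$ are joined in $Y'$ by a path of bounded length, so the component has diameter $O(1/N)$.

(c) Otherwise a subsequence of $(F_N)$ is normal on $B$. It converges to $g$ on one non-empty open subset of $B$ and to $\infty$ on another, which is impossible.
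\end{proof}

\subsection{Small perturbations}\label{subsec-stable}

Suppose that a non-constant holomorphic function is changed by a small amount on a compact set. By Rouch\'{e}'s theorem and Cauchy's estimates, away from the boundary of that set its critical values move only slightly. Simple solutions of $\varphi(z)=w$ persist with almost the same derivative, uniformly for $w$ in a compact set. The preimage of a compact set stays in a small neighborhood of the old preimage.

We also note that if all components of a compact set have diameter less than $\delta$, then the same is true of a small closed neighborhood of it. These facts are used below whenever a property is said to \emph{persist}.

\section{Construction of the entire function}

Fix $\Delta$ and $h$ as in Theorem \ref{thm-main}. Replacing $h$ by $\max\{h(t),t^{3/2}\}$, we may assume that $\MH^h$-null sets have zero area. Put
\begin{equation*}
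\omega(t)=\sup_{0<u\leq t}h(u)/u,
\end{equation*}
so that $\omega(t)\to0$ as $t\to0$. After a translation, we may assume that $\ol\Delta\subset\{R_0<|z|<R_1\}$, where $R_0=1$ and $R_1>4$.

\subsection{The conditions}

We shall choose the following objects by induction.

\begin{itemize}
\item Radii $0<r_0<R_0<r_1<R_1<\cdots$ with $R_{m+1}>R_m+2$. We put
\begin{equation*}
E_m=\ol{D(r_m)},\quad E_{-1}=\emptyset,\quad A_0=D(R_0),\quad A_m=\{R_{m-1}\leq|z|<R_m\}.
\end{equation*}
\item Numbers $1=\sigma_0\leq\sigma_1\leq\cdots$ and $1=\rho_0\geq\rho_1\geq\cdots>0$. We define a weight by $\sigma(z)=\sigma_m$ on $A_m$, and put
\begin{equation*}
\delta_m=\frac{\rho_m}{2(m+1)\sigma_m}.
\end{equation*}
\item For $m\geq1$, a finite family $\MN_m$ of closed Jordan disks in $\Int A_m$. The disk $\ol\Delta$ belongs to $\MN_1$, and all the others are analytic. Some disks $H\in\MN_m$ other than $\ol\Delta$ are given a \emph{core} $H^*$, which is a closed round disk in $\Int H$ disjoint from $\ol{D(R_{m-1}+1)}$.
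\item For $m\geq1$, a closed Jordan disk $G_m$ and a finite family $\MB_m$ of open round disks. The radii $t_B$ of the disks $B\in\MB_m$ satisfy
\begin{equation}\label{equ-thin}
t_B\leq\delta_m/2\qquad\text{and}\qquad\sum_{B\in\MB_m}\sigma_mt_B\,\omega(16\sigma_mt_B)<2^{-m}.
\end{equation}
\end{itemize}

For an entire function $\varphi$ and $m\geq0$, let $\MV_m(\varphi)$ be the family of sets $\varphi^{\circ(m-i)}(H)$, indexed by the pairs $(i,H)$ with $1\leq i\leq m$ and $H\in\MN_i$. Put
\begin{equation*}
W_m(\varphi)=\ol{A_m}\setminus\bigcup_{V\in\MV_m(\varphi)}\Int V,\qquad\text{and}\qquad \Delta_m(\varphi)=\varphi^{\circ(m-1)}(\ol\Delta)\ \text{ for } m\geq1.
\end{equation*}
The \emph{conditions of level $m$} on $\varphi$ are the following. At level $0$ we impose only (C2), (C3) and the second inequality in (C4).

\begin{itemize}
\item[(C1)] The members of $\MV_m(\varphi)$ are pairwise disjoint closed Jordan disks. They and $G_m$ lie in $\Int(A_m\cap E_m)$. The disk $G_m$ contains $\Delta_m(\varphi)$ and lies in its $4^{-m}$-neighborhood. For $z,z'$ in some neighborhood of the union of all these disks,
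\begin{equation*}
|\varphi(z)-\varphi(z')|\geq|z-z'|/2\qquad\text{and}\qquad R_m+2<|\varphi(z)|<R_{m+1}.
\end{equation*}

\item[(C2)] $|\varphi|>R_{m+1}$ on $\partial E_m$.

\item[(C3)] Each critical value of $\varphi|_{E_m}$ in $\ol{D(R_m+2)}$ lies in the interior of the core of a disk in $\MN_1\cup\dots\cup\MN_m$. If $H\in\MN_i$, $i\leq m$, has a core, then $\varphi^{\circ(m-i)}(H^*)$ is at distance more than $\rho_m$ from $\partial\varphi^{\circ(m-i)}(H)$.

\item[(C4)] We have
\begin{align*}
\sum_{z\in E_{m-1},\ \varphi(z)=w}\frac{1}{|\varphi'(z)|}&<\frac{\sigma_m}{4\sigma_{m-1}}&&\text{for } w\in W_m(\varphi),\\
\sum_{z\in E_m\setminus E_{m-1},\ \varphi(z)=w}\frac{\sigma(z)}{|\varphi'(z)|}&<2^{-m-3}&&\text{for } |w|\leq R_m.
\end{align*}

\item[(C5)] The family $\MB_m$ covers $W_m(\varphi)\setminus\Int G_m$.

\item[(C6)] If $H\in\MN_i$, $i\leq m$, and $x\in\partial H$, then there is $y$ with $|y-x|<1/m$ and $|\varphi^{\circ(m-i+1)}(y)|<1$.

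\item[(C7)]
\begin{itemize}
\item[(i)] The components of $\varphi^{-1}(\ol{D(R_m)})$ in $E_m\setminus E_{m-1}$ have diameter less than $\delta_m$.
\item[(ii)] For $H\in\MN_m$, the components of $\varphi^{-1}(H)$ in $E_{m-1}$ have diameter less than $\delta_{m-1}$.
\item[(iii)] For $V\in\MV_m(\varphi)$, the components of $\varphi^{-1}(\varphi(V))$ in $E_m$ other than $V$ have diameter less than $\delta_m$.
\end{itemize}
\end{itemize}

\begin{prop}\label{prop-exist}
The above objects can be chosen so that some entire function $f$ satisfies the conditions of all levels.
\end{prop}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{prop-exist}]
We construct polynomials $f_m$ and numbers $\varepsilon_m>0$ such that every entire $\varphi$ with $|\varphi-f_m|\leq\varepsilon_m$ on $E_m$ satisfies the conditions of level $m$, and such that
\begin{equation}\label{equ-close}
\varepsilon_m\leq\varepsilon_{m-1}/2\qquad\text{and}\qquad|f_m-f_{m-1}|\leq\varepsilon_{m-1}/2\ \text{ on } E_{m-1}.
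\end{equation}
Then $f_m$ converges locally uniformly to an entire function $f$ with $|f-f_m|\leq\varepsilon_m$ on $E_m$ for all $m$, as required.

The radius $R_{m+1}$ is chosen at level $m$. To continue the induction we also require:
\begin{itemize}
\item[(I1)] $|f_m(z)|>R_{m+1}+3+2^{m+6}\sigma_mR_m$ for $r_m\leq|z|\leq R_m$.
\item[(I2)] No critical value of $f_m$ lies in $\{R_{m+1}\leq|w|\leq R_{m+1}+2\}$, or in $f_m(V)$ for any $V\in\MV_m(f_m)$.
\end{itemize}

To start, put $r_0=1/2$ and $f_0(z)=az$, where $a$ is so large that (I1) holds and $2R_1/a<\delta_0$. The conditions of level $0$ hold for $f_0$ and persist under small perturbations on $E_0$.

Now let $m\geq1$, suppose that level $m-1$ has been completed, and write $p=f_{m-1}$. Below, ``near $p$'' means uniformly close to $p$ on $E_{m-1}$.

\vskip0.1cm
\textbf{Step 1.} \textit{Covering the critical values.}
We call the sets $p(V)$, $V\in\MV_{m-1}(p)$, the \emph{old disks}. When $m=1$, the only old disk is $\ol\Delta$, which we count as a member of $\MN_1$. By (C1), the old disks are pairwise disjoint closed Jordan disks in $\Int A_m$, and all except $\Delta_m(p)$ are analytic.

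As $p$ is a non-constant polynomial, there is $\eta\in(0,1)$ such that the preimage under $p$ of any compact set of diameter less than $\eta$ has all its components of diameter less than $\delta_{m-1}$.

Consider the critical values of $p|_{E_{m-1}}$ in $\ol{D(R_m+2)}$ that are not in the interior of an earlier core. By (C3) and (I2), each such value $v$ satisfies $R_{m-1}+2<|v|<R_m$ and lies in no old disk. Around each $v$ take a closed round disk in $\Int A_m$ of diameter less than $\eta$, so that these disks and the old disks are pairwise disjoint. Put the round disks in $\MN_m$, and give each the concentric core of half its radius.

Choose $\rho_m\leq\rho_{m-1}$ so that the second sentence of (C3) holds for $p$. Let $Q$ be $\ol{A_m}$ minus the interiors of the round disks. The compact set $Q$ contains no critical value of $p|_{E_{m-1}}$ and does not meet $p(\partial E_{m-1})$. Hence the first sum in (C4), for $\varphi=p$, is bounded on $Q$. Choose $\sigma_m\geq\sigma_{m-1}$ so large that the first inequality of (C4) holds for $p$ and all $w\in Q$. This also determines $\delta_m$.

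\vskip0.1cm
\textbf{Step 2.} \textit{Filling the annulus.}
For $i<m$ and $H\in\MN_i$, the map $p^{\circ(m-i)}$ is univalent near $H$. So there is $\theta\in(0,1/m)$ such that, for all $\varphi$ near $p$ and all $x\in\partial H$,
\begin{equation}\label{equ-theta}
D\bigl(p^{\circ(m-i)}(x),\theta\bigr)\subset\varphi^{\circ(m-i)}\bigl(D(x,1/m)\bigr).
\end{equation}
For $i=m$ this inclusion is trivial.

Choose an analytic closed Jordan disk $G_m\subset\Int A_m$ that contains $\Delta_m(p)$ in its interior and is disjoint from the other disks chosen so far. We take it within distance less than $4^{-m}$ of $\Delta_m(p)$, and such that every point of $\partial\Delta_m(p)$ is at distance less than $\theta/2$ from $\partial G_m$. A level curve of the exterior Riemann map of $\Delta_m(p)$ bounds such a disk.

Let $O$ be $\Int A_m$ minus $G_m$ and all the disks chosen so far. Its boundary is a finite union of analytic curves. A finite union of rectifiable curves can be covered by $O(1/t)$ disks of radius $t$, and $\omega(16\sigma_mt)\to0$ as $t\to0$. So we can cover $\partial O$ by finitely many open disks of radius at most $\delta_m/2$ whose contribution to the sum in \eqref{equ-thin} is less than $2^{-m-1}$.

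Next take a square grid so fine that its squares have diameter less than $\eta$, and every closed square meeting $\partial O$ is covered by these disks. The other closed squares that meet $\ol O$ are contained in $O$. Cover their boundaries by a second finite family of open disks of radius at most $\delta_m/2$, again with contribution less than $2^{-m-1}$. Let $\MB_m$ be the union of the two families.

In each of the squares contained in $O$, the part not covered by $\MB_m$ is a compact subset of the open square. Choose an analytic closed Jordan disk in the open square that contains this part in its interior, and put it in $\MN_m$. This completes the definition of $\MN_m$.

The following now hold for $p$, and persist for all $\varphi$ near $p$:
\begin{itemize}
\item the assertions of (C1) on the position of $\MV_m(\varphi)$ and $G_m$ in $\Int A_m$;
\item the second sentence of (C3), and the first inequality of (C4);
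\item (C5) and (C7)(ii).
\end{itemize}
For $H=\ol\Delta$, condition (C7)(ii) follows from the choice of $a$.

\vskip0.1cm
\textbf{Step 3.} \textit{The lemniscate.}
Enlarge $G_m$ and the members of $\MV_m(p)$ other than $\Delta_m(p)$ slightly, to pairwise disjoint closed Jordan disks containing them in their interiors. Let $K_1$ be the union of the enlarged disks, and let $U_1\Subset\Int A_m$ be an open neighborhood of $K_1$. Put $U_0=D(R_{m-1})$. We take $K_1$ and $U_1$ so tight that every boundary point of every $V\in\MV_m(p)$ is at distance less than $\theta$ from $\C\setminus(U_0\cup U_1)$. This is possible by the choice of $G_m$. Choose $r_m<R_m$ with $\ol{U_1}\subset D(r_m)$.

Fix $s\in(r_{m-1},R_{m-1})$. Theorem \ref{hilbert} gives a polynomial $S$ such that, with $\Omega=\{|S|<1\}$ and $\Gamma=\{|S|=1\}$,
\begin{equation*}
\ol{D(s)}\cup K_1\subset\Omega,\qquad\ol\Omega\subset U_0\cup U_1,\qquad\kappa=\min_\Gamma|S'|>0.
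\end{equation*}
A segment from a point of $\Omega$ to a point outside $U_0\cup U_1$ crosses $\Gamma$. Therefore
\begin{equation}\label{equ-near}
\dist(x,\Gamma)<\theta\qquad\text{for all } x\in\partial V,\ V\in\MV_m(p).
\end{equation}
Fix $s'>s$ with $\ol{D(s')}\subset\Omega$, and put $M=2^{m+6}\sigma_m(\deg S)/\kappa$.

\vskip0.1cm
\textbf{Step 4.} \textit{The polynomial $f_m$.}
We first make $p$ very large on $\Gamma\cap U_0$. Let
\begin{equation*}
q(z)=p(z)+(z/s)^{N'}.
\end{equation*}
Apply Lemma \ref{lem-power} to the polynomials $p$ and $z/s$, with $Y=\ol{D(R_m+3)}$. By (I1) at level $m-1$, we have $|p|>R_m+3$ on $\{r_{m-1}\leq|z|\leq R_{m-1}\}$, and the distance $d$ in the lemma exceeds $2^{m+5}\sigma_{m-1}R_{m-1}$. The bound in part (a) of the lemma is $2s/d$.

So for large $N'$ the polynomial $q$ is as near to $p$ as we wish,
\begin{equation}\label{equ-qlarge}
|q|>R_m+M+4\quad\text{on }\{s'\leq|z|\leq R_{m-1}\},
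\end{equation}
and $\varphi=q$ has the following property.
\begin{itemize}
\item[$(*)$] The set $\varphi^{-1}(\ol{D(R_m+2)})\cap\{r_{m-1}\leq|z|\leq s'\}$ avoids both boundary circles and contains no critical point. Its components have diameter less than $\delta_m$. For $|w|\leq R_m+2$, the sum of $\sigma_{m-1}/|\varphi'(z)|$ over the solutions of $\varphi(z)=w$ in this set is less than $2^{-m-4}$.
\end{itemize}
Property $(*)$ persists for $\varphi$ close to $q$ on $\ol{D(s')}$. Fix such an $N'$, and choose a real number
\begin{equation*}
T>\max_{\ol{U_0}}|q|+2R_m+M+10.
\end{equation*}

Take $c>1$ with $\{|S|\leq c\}\subset U_0\cup U_1$. By Runge's theorem there is a polynomial $g$ that approximates $q$ on $\{|S|\leq c\}\cap U_0$ and $z+T$ on $\{|S|\leq c\}\cap U_1$. We take the error less than one, and so small that $g$ is near $p$, $g$ satisfies $(*)$, and $g(z)-z$ is $1/4$-Lipschitz on $\ol\Omega\cap U_1$. Put
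\begin{equation*}
R_{m+1}=\max_{\ol\Omega}|g|+1\qquad\text{and}\qquad f_m=g+S^N,
\end{equation*}
where $N$ is large.

\vskip0.1cm
\textbf{Step 5.} \textit{Verification.}
Consider the compact sets
\begin{equation*}
Y_1=\ol{D(R_m+3)},\qquad Y_2=g(K_1),\qquad Y_3=\{R_{m+1}\leq|w|\leq R_{m+1}+2\}.
\end{equation*}
By \eqref{equ-qlarge} and the choice of $T$, we have $\dist(Y_1,g(\Gamma))>M$. The map $g$ is injective on $\ol\Omega\cap U_1$, and the image of this set is disjoint from $g(\ol\Omega\cap U_0)$. Hence $Y_2$ is a finite disjoint union of closed Jordan disks that avoids $g(\Gamma)$. The set $Y_3$ avoids $g(\ol\Omega)$.

Choose $\tau$ so small that Lemma \ref{lem-power} applies to all three sets, and that
\begin{equation*}
\ol{D(s')}\cup K_1\subset\{|S|<1-\tau\}\qquad\text{and}\qquad\Gamma_\tau\subset U_0\cup U_1.
\end{equation*}
Put $I_j=U_j\cap\{|S|\leq1-\tau\}$ for $j=0,1$. As $N\to\infty$, the polynomial $f_m$ tends to $g$ near $I_0\cup I_1$, and to $\infty$ outside $I_0\cup I_1\cup\Gamma_\tau$.

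So for large $N$ we obtain (C2) and (I1). Also $f_m$ is near $p$, which gives the properties listed in Step 2 and the second inequality of \eqref{equ-close}. The function $f_m(z)-z$ is $1/3$-Lipschitz on $I_1$. Together with the choice of $T$ and $R_{m+1}$, this gives the rest of (C1).

All preimages of $Y_1\cup Y_2\cup Y_3$ under $f_m$ lie in $I_0\cup I_1\cup\Gamma_\tau$, and by Lemma \ref{lem-power}(a) those in $\Gamma_\tau$ are not critical. We examine the three sets in turn.

The set $Y_3$ has no preimage in $I_0\cup I_1$, so it contains no critical value.

The set $Y_2$ has no preimage in $I_0$, and $f_m$ is injective with non-zero derivative on $I_1$. Moreover, $f_m(V)\subset\Int Y_2$ for $V\in\MV_m(f_m)$ when $N$ is large. This completes (I2), and Lemma \ref{lem-power}(b) gives (C7)(iii).

The set $Y_1$ has no preimage in $I_1$ or in $I_0\setminus D(s')$. Thus the preimages of $\ol{D(R_m+2)}$ outside $E_{m-1}$ are those described in $(*)$ and those in $\Gamma_\tau$. None of them is critical, so the first sentence of (C3) follows from Step 1. Condition (C7)(i) follows from $(*)$ and Lemma \ref{lem-power}(b). The weight $\sigma$ equals $\sigma_{m-1}$ at the points in $(*)$ and is at most $\sigma_m$ on $\Gamma_\tau$. So the second sum in (C4) is less than
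\begin{equation*}
2^{-m-4}+\sigma_m\,\frac{2\deg S}{\kappa M}<2^{-m-3}.
\end{equation*}

Finally, by \eqref{equ-near} and compactness there are finitely many small disks meeting $\Gamma$ such that each disk $D(x,\theta)$, with $x\in\partial V$ and $V\in\MV_m(p)$, contains one of them. We take these small disks inside $E_m$. By Lemma \ref{lem-power}(c), for large $N$ each of them contains a point where $|f_m|<1$. Together with \eqref{equ-theta}, this gives (C6).

Fix such an $N$. By \S\ref{subsec-stable}, the statements just verified persist for $\varphi$ close to $f_m$ on $E_m$. This determines $\varepsilon_m\leq\varepsilon_{m-1}/2$ and completes the induction.
\end{proof}

\section{Topology and size of the Julia set}

In this section $f$ is the function given by Proposition \ref{prop-exist}, and we write $\MV_m=\MV_m(f)$ and $\Delta_m=\Delta_m(f)$. By (C2) and (C6), $|f|$ is unbounded and takes values less than one outside every disk. So $f$ is transcendental.

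\subsection{Holes and inverse branches}

We call the members of $\MV_m$ the \emph{main disks of level $m$}. By (C1), the main disks are pairwise disjoint, and $f$ maps a main disk of level $m$ onto one of level $m+1$, univalently on a neighborhood. A \emph{hole} is a component of $f^{-k}(V)$, where $k\geq0$ and $V$ is a main disk.

Let $\MP$ be the union of the cores and their forward images. It is a closed set contained in the interiors of the main disks, and it meets no $\Delta_m$. By (C3), it contains every critical value of every iterate of $f$.

By (C2), each component of the preimage of a compact set under $f$ is compact, and hence the same holds for every iterate. Thus $f^{\circ k}$ maps each component of the preimage of a bounded domain properly onto that domain. If the domain is simply connected, so is the component, by the maximum principle. If the domain also avoids $\MP$, the map is conformal.

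\begin{lema}\label{lem-holes}
The holes are pairwise disjoint closed Jordan disks. Each is analytic, or is the image of $\ol\Delta$ under a map univalent near $\ol\Delta$. The interior of a hole lies in the Fatou set, and its boundary lies in $J(f)$.
\end{lema}

\begin{proof}
Let $V$ be a main disk, and take a Jordan domain $V'\supset V$ with $V'\cap\MP\subset\Int V$. Each component of $f^{-k}(V')$ is simply connected and is a branched cover of $V'$ with all critical values in $\Int V$. So it contains exactly one component of $f^{-k}(V)$, which is a closed Jordan disk. This disk is analytic if $V$ is. If $V=\Delta_m$, the cover is conformal, and $\Delta_m$ is the image of $\ol\Delta$ under a map univalent near $\ol\Delta$.

A main disk $V$ is a component of $f^{-1}(f(V))$. Hence any two holes are components of $f^{-k}(V_1)$ and $f^{-k}(V_2)$ for a common $k$. If they meet, then $V_1=V_2$ and they coincide.

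The iterates tend to $\infty$ uniformly on each hole, so its interior is in the Fatou set. Let $H\in\MN_i$ and $x\in\partial H$. By (C6) there are points $y_m\to x$ with $|f^{\circ(m-i+1)}(y_m)|<1$, whereas $f^{\circ(m-i+1)}(x)\to\infty$. So the iterates are not equicontinuous at $x$, and $\partial H\subset J(f)$. Complete invariance of $J(f)$ gives the same for every hole.
\end{proof}

Let $W$ be the complement in $\C$ of the interiors of the main disks. Then $f^{-1}(W)\subset W$. The next estimate controls both the measure of $J(f)$ and the diameters of the holes.

\begin{lema}\label{lem-sum}
Let $w\in W\cap\ol{D(R_m)}$, $0<t\leq\rho_m/2$ and $k\geq0$. Then $f^{\circ k}$ is univalent on each component of $f^{-k}(D(w,t))$, and the sum of the diameters of these components is at most $8\cdot2^{-k}\sigma(w)\,t$.
\end{lema}

\begin{proof}
Let $u\in W\cap A_n$. We divide the preimages of $u$ among $E_{n-1}$ and the sets $E_j\setminus E_{j-1}$ with $j\geq n$. Since $\sigma\leq\sigma_{n-1}$ on $E_{n-1}$, condition (C4) gives
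\begin{equation*}
\sum_{f(z)=u}\frac{\sigma(z)}{|f'(z)|}\leq\frac{\sigma_n}{4}+\sum_{j\geq n}2^{-j-3}\leq\frac{\sigma(u)}{2}.
\end{equation*}
As $f^{-1}(W)\subset W$, this inequality can be iterated. Using $\sigma\geq1$, we obtain
\begin{equation}\label{equ-series}
\sum_{f^{\circ k}(z)=w}\frac{1}{|(f^{\circ k})'(z)|}\leq2^{-k}\sigma(w).
\end{equation}

The disk $D(w,\rho_m)$ avoids $\MP$. Indeed, by (C3), the part of $\MP$ in the main disks of level $j\leq m$ is at distance more than $\rho_j\geq\rho_m$ from $W$. The rest of $\MP$ lies outside $\ol{D(R_m+1)}$, by the position of the cores and by (C1).

So every inverse branch $\psi$ of $f^{\circ k}$ is univalent on $D(w,\rho_m)$. Koebe's growth theorem gives $\diam\psi(D(w,t))\leq8t|\psi'(w)|$, and the lemma follows from \eqref{equ-series}.
\end{proof}

\subsection{Points outside the holes}

\begin{lema}\label{lem-null}
The set $X$ of points of $\C$ that belong to no hole satisfies $\MH^h(X)=0$.
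\end{lema}

\begin{proof}
The orbit of a point of $X$ stays in $W$. We treat bounded and unbounded orbits separately.

\vskip0.1cm
\textbf{Step 1.} \textit{Bounded orbits.}
Fix $m$, and cover the compact set $W\cap\ol{D(R_m)}$ by finitely many disks of radius $\rho_m/2$ centered on it. For each $k$, the preimages of these disks under $f^{\circ k}$ cover all points of $X$ whose orbits stay in $\ol{D(R_m)}$. By Lemma \ref{lem-sum}, their diameters have sum $O(2^{-k})$. Hence these points form a set of zero length, and so of zero $\MH^h$-measure. Now take the union over $m$.

\vskip0.1cm
\textbf{Step 2.} \textit{An unbounded orbit in $X$ meets $Z_m=(W\cap A_m)\setminus G_m$ for infinitely many $m$.}
Suppose that it avoids $Z_m$ for all $m\geq m_0$. Some point $z$ of the orbit lies in $A_m$ with $m\geq m_0$, and hence in $G_m$. By (C1) we have $f(z)\in A_{m+1}$, so $f(z)\in G_{m+1}$. Inductively, $f^{\circ j}(z)\in G_{m+j}$ for all $j\geq0$. Condition (C1) now gives
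\begin{equation*}
\dist(z,\Delta_m)\leq2^j\dist\bigl(f^{\circ j}(z),\Delta_{m+j}\bigr)\leq2^j4^{-m-j}\to0.
\end{equation*}
Thus $z\in\Delta_m$, contrary to the definition of $X$.

\vskip0.1cm
\textbf{Step 3.} \textit{Unbounded orbits.}
By (C5), the family $\MB_m$ covers $Z_m$. If $B\in\MB_m$ meets $Z_m$ at a point $w$, then $B\subset D(w,2t_B)$ and $\sigma(w)=\sigma_m$. Apply Lemma \ref{lem-sum} to $D(w,2t_B)$ for all $k\geq0$. It shows that $\bigcup_{k\geq0}f^{-k}(B)$ is covered by sets of diameter at most $16\sigma_mt_B$, whose diameters have sum at most $32\sigma_mt_B$.

By \eqref{equ-thin}, the set $\bigcup_{k\geq0}f^{-k}(Z_m)$ therefore has a cover $\{C_l\}$ with $\diam C_l\leq4/(m+1)$ and
\begin{equation*}
\sum_l h(\diam C_l)\leq\sum_{B\in\MB_m}32\,\sigma_mt_B\,\omega(16\sigma_mt_B)<32\cdot2^{-m}.
\end{equation*}
By Step 2, for every $m_0$ the points of $X$ with unbounded orbits are covered by the union of these covers over $m\geq m_0$. Letting $m_0\to\infty$ shows that they form an $\MH^h$-null set.
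\end{proof}

\subsection{The Julia set is a carpet}

\begin{lema}\label{lem-diam}
For every $\varepsilon>0$, only finitely many holes have spherical diameter larger than $\varepsilon$.
\end{lema}

\begin{proof}
There are finitely many main disks of level $m$, and they lie outside $D(R_{m-1})$. So we need only consider the other holes. Each of these is an iterated preimage, of some order $k\geq0$, of a hole $U$ such that $U$ is not a main disk but $V=f(U)$ is. Let $j$ be the level of $V$. We claim that
\begin{equation}\label{equ-U}
U\subset E_m\quad\text{and}\quad\diam U<\delta_m\qquad\text{for some } m\geq j-1.
\end{equation}

By (C2), the hole $U$ avoids $\partial E_m$ for every $m\geq j-1$. If $U\subset E_m\setminus E_{m-1}$ for some $m\geq j$, the claim follows from (C7)(i). Otherwise $U\subset E_{j-1}$. If $V\in\MN_j$, we use (C7)(ii) at level $j$. If not, $V$ is the image of a main disk of level $j-1$, and we use (C7)(iii) at level $j-1$. This proves \eqref{equ-U}.

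Take $w\in\partial U$. Then $w\in W$, $\sigma(w)\leq\sigma_m$ and $U\subset D(w,\delta_m)$. By Lemma \ref{lem-sum}, the diameters of $U$ and all its iterated preimages have sum at most
\begin{equation*}
16\sigma_m\delta_m\leq\frac{8}{m+1}.
\end{equation*}
Thus each $U$ accounts for finitely many holes of diameter larger than $\varepsilon$, and for none when $m$ is large. For a fixed $m$, only finitely many $U$ satisfy \eqref{equ-U}, since $j\leq m+1$ and $f$ has finite valence on $E_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-null} the set $X$ has zero area, so the interiors of the holes are dense in $\C$. Let $x$ be a point in none of these interiors. Every disk around $x$ meets the interior of some hole without being contained in it, and so meets the boundary of that hole. By Lemma \ref{lem-holes}, $x\in J(f)$. Hence the Fatou components of $f$ are exactly the interiors of the holes, and $\Delta$ is one of them.

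By Lemmas \ref{lem-holes} and \ref{lem-diam} and Theorem \ref{whyburn}, the set $J(f)\cup\{\infty\}$ is a Sierpi\'{n}ski carpet. This proves (a). Every hole eventually passes through the successive annuli $A_m$, so its interior is wandering, and (b) follows from Lemma \ref{lem-holes}. The buried points in $\C$ are exactly the points of $X$, so (c) is Lemma \ref{lem-null}.
\end{proof}

\section{Carpet Julia sets with prescribed dimension}

We first record the lower bound that holds for every carpet.

\begin{lema}\label{lem-sharp}
The set of buried points of a Sierpi\'{n}ski carpet does not have $\sigma$-finite length. In particular, it has Hausdorff dimension at least one.
\end{lema}

\begin{proof}
Let $x$ be an irrational point of the middle-thirds Cantor set. The segment $\{x\}\times[1/4,3/4]$ consists of buried points of the standard carpet. Homeomorphisms between carpets preserve peripheral circles, since these are exactly the Jordan curves in the carpet that do not separate it \cite{Wh58}. So the buried points of any carpet contain uncountably many pairwise disjoint arcs. Each has positive length, which is impossible in a set of $\sigma$-finite length.
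\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Apply Theorem \ref{thm-main} with $\Delta$ a round disk. Every peripheral circle is then real-analytic. It has finite length, and hence zero $\MH^h$-measure. There are countably many peripheral circles and the buried points are $\MH^h$-null, so $\MH^h(J(f))=0$. For
\begin{equation}\label{equ-gauge}
h(t)=\frac{t}{\log(e+1/t)}
\end{equation}
this implies $\dim_H J(f)\leq1$. Equality holds by Lemma \ref{lem-sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Apply Theorem \ref{thm-main} with the gauge \eqref{equ-gauge}. By part (c) and Lemma \ref{lem-sharp}, the buried points have dimension one. The rest of $J(f)$ is a countable union of analytic curves and bi-Lipschitz copies of $\partial\Delta$, and it contains $\partial\Delta$. Therefore $\dim_H J(f)=\dim_H\partial\Delta$, and $J(f)$ has positive area if and only if $\partial\Delta$ does.

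It remains to choose $\partial\Delta$. For $s=1$ take a circle, and for $1<s<2$ take a von Koch snowflake of dimension $s$. For $s=2$ with zero area, take a Jordan curve containing a shrinking sequence of von Koch arcs whose dimensions tend to two, joined by line segments. For positive area, take an Osgood curve \cite{Os03}.
\end{proof}

\begin{thebibliography}{MRW25}

\bibitem[Ba75]{Ba75} I. N. Baker, \emph{The domains of normality of an entire function}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 277--283.

\bibitem[BFR15]{BFR15} W. Bergweiler, N. Fagella and L. Rempe-Gillen, \emph{Hyperbolic entire functions with bounded Fatou components}, Comment. Math. Helv. \textbf{90} (2015), 799--829.

\bibitem[Bi18]{Bi18} C. J. Bishop, \emph{A transcendental Julia set of dimension 1}, Invent. Math. \textbf{212} (2018), 407--460.

\bibitem[BL21]{BL21} J. Burkart and K. Lazebnik, \emph{Transcendental Julia sets of minimal Hausdorff dimension}, arXiv:2109.05001.

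\bibitem[Bo21]{Bo21} L. Boc Thaler, \emph{On the geometry of simply connected wandering domains}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1663--1673.

\bibitem[EL87]{EL87} A. Eremenko and M. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36} (1987), 458--468.

\bibitem[FY20]{FY20} Y. Fu and F. Yang, \emph{Area and Hausdorff dimension of Sierpi\'{n}ski carpet Julia sets}, Math. Z. \textbf{294} (2020); arXiv:1812.03016.

\bibitem[GJM11]{GJM11} A. Garijo, X. Jarque and M. Moreno Rocha, \emph{Non-landing hairs in Sierpi\'{n}ski curve Julia sets of transcendental entire maps}, Fund. Math. \textbf{214} (2011).

\bibitem[GX26]{GX26} Y. Gao and L. Xu, \emph{Dimension dichotomy of connected Julia sets}, arXiv:2612.05621.

\bibitem[LY19]{LY19} K. Lindsey and M. Younsi, \emph{Fekete polynomials and shapes of Julia sets}, Trans. Amer. Math. Soc. \textbf{371} (2019).

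\bibitem[Mi93]{Mi93} J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, with an appendix by J. Milnor and Tan Lei, Experiment. Math. \textbf{2} (1993), 37--83.

\bibitem[Mo99]{Mo99} S. Morosawa, \emph{Local connectedness of Julia sets for transcendental entire functions}, in: Nonlinear Analysis and Convex Analysis (Niigata, 1998), World Scientific, 1999.

\bibitem[MRW25]{MRW25} D. Mart\'{\i}-Pete, L. Rempe and J. Waterman, \emph{Eremenko's conjecture, wandering lakes of Wada, and maverick points}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[Os03]{Os03} W. F. Osgood, \emph{A Jordan curve of positive area}, Trans. Amer. Math. Soc. \textbf{4} (1903), 107--112.

\bibitem[Pr06]{Pr06} F. Przytycki, \emph{On the hyperbolic Hausdorff dimension of the boundary of a basin of attraction for a holomorphic map and of quasirepellers}, Bull. Pol. Acad. Sci. Math. \textbf{54} (2006), 41--52.

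\bibitem[Ra95]{Ra95} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem[St96]{St96} G. M. Stallard, \emph{The Hausdorff dimension of Julia sets of entire functions II}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 513--536.

\bibitem[St00]{St00} G. M. Stallard, \emph{The Hausdorff dimension of Julia sets of entire functions IV}, J. London Math. Soc. (2) \textbf{61} (2000), 471--488.

\bibitem[SY26]{SY26} W. Su and F. Yang, \emph{Sierpi\'{n}ski carpet Julia sets of transcendental entire functions}, arXiv:2609.22740.

\bibitem[Wh58]{Wh58} G. T. Whyburn, \emph{Topological characterization of the Sierpi\'{n}ski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\end{thebibliography}

\end{document}
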